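\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\bK}{{\bf K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf From Wirtinger-Sobolev Constants through a Theta Function to the Whole Spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
B\"ottcher and Widom found the large $\al$ behavior of the smallest eigenvalue of $(-1)^\al d^{2\al}/dy^{2\al}$ with zero boundary conditions. We give one formula for all eigenvalues and all orders. It involves the generating function of the triangular numbers, and its relative error for the eigenvalue of index $k$ is $O(1/(k+\al))$, uniformly in $k$ and $\al$. For the smallest eigenvalue we also obtain explicit two-sided bounds of arbitrarily high order and a complete asymptotic expansion.
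\end{quote}

\section{{\large Introduction and main results}}

For a natural number $\al$, let $\la_{0,\al}\le\la_{1,\al}\le\ldots$ be the eigenvalues of the problem
\begin{equation}
(-1)^\al f^{(2\al)}=\la f \ \mbox{ on } [0,1],\qquad f^{(j)}(0)=f^{(j)}(1)=0\quad (0\le j\le\al-1). \label{bvp}
\end{equation}
These numbers answer several other questions as well. We mention three.

\head{Wirtinger-Sobolev inequalities.} The $\la_{k,\al}$ are the min-max values of
\begin{equation}
\int_{-\iy}^\iy|\xi|^{2\al}|\widehat f(\xi)|^2d\xi\Big/\int_{-\iy}^\iy|\widehat f(\xi)|^2d\xi \label{ray}
\end{equation}
over the functions in the Sobolev space $H^\al({\bf R})$ that are supported in a given interval of length one. We take this as their definition for all real $\al\ge1$. In particular, $c_\al:=\la_{0,\al}$ is the best constant in the inequality $c_\al\|f\|_2^2\le\|f^{(\al)}\|_2^2$ under the boundary conditions in (\ref{bvp}).

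\head{Toeplitz matrices.} Let $\al$ be a natural number and let $b$ be smooth and positive on the unit circle. For fixed $k$, the $(k+1)$st smallest eigenvalue of the $n\times n$ Toeplitz matrix with symbol $|1-t|^{2\al}b(t)$ is asymptotic to $\la_{k,\al}\,b(1)/n^{2\al}$; see \cite{Par}.

\head{Kolmogorov widths.} For natural $\al$, the width of order $\al+k$ of the class $\{f:\|f^{(\al)}\|_2\le1\}$ in $L^2(0,1)$ is $\la_{k,\al}^{-1/2}$; see \cite{Kol}.

\medskip
B\"ottcher and Widom \cite{BW1} proved that
\begin{equation}
c_\al=\sqrt{8\pi\al}\left(\frac{4\al}{e}\right)^{2\al}\left[1+O\left(\frac1{\sqrt\al}\right)\right], \label{bw}
\end{equation}
and they gave bounds for $c_\al$ whose quotient is about $2\al$. To describe the whole spectrum we put
\[
\psi(q)=\sum_{n=0}^\iy q^{n(n+1)/2},\qquad
\Lambda_\al(\ka)=\left(\frac{4\al}{e}\right)^{2\al}\min_{0<q<1}\frac{\psi(q)^{4\al}}{q^{\ka}},\qquad
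\gamma_k=\frac{\sqrt{2\pi}}{k!}\left(\frac{k+1/2}{e}\right)^{k+1/2}.
\]
Our main result is the following.

\head{Theorem 1.} {\em For all real $\al\ge1$ and all integers $k\ge0$,
\begin{equation}
\la_{k,\al}=\gamma_k\,\Lambda_\al\Big(k+\frac12\Big)\left[1+O\left(\frac1{k+\al}\right)\right], \label{main}
\end{equation}
where the constant in the $O$ is absolute.}

\medskip
The error term has the right order both for $k=0$, $\al\to\iy$ and for $\al=1$, $k\to\iy$. We have not computed the constant in it. For $c_\al$ there are entirely explicit estimates. Write $(y)_j=\Gamma(y+j)/\Gamma(y)$, let
\[
U_\al=\frac{4\al+1}{2\al+1}\,\frac{\Gamma(4\al+1)\Gamma(\al+1)^2}{\Gamma(2\al+1)^2}
\]
be the upper bound of \cite{BW1}, and let $\sigma_n$ be the largest eigenvalue of the matrix $(g_{ij})_{i,j=0}^{n-1}$ given by
\begin{equation}
g_{ij}=\frac{\sqrt{(2\al+4i+1)(2\al+4j+1)}}{2\al+1}\,\frac{(1/2)_{i+j}}{(2\al+3/2)_{i+j}}\prod_{l=1}^{|i-j|}\frac{\al+1-l}{\al+l}. \label{gij}
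\end{equation}

\head{Theorem 2.} {\em For all real $\al\ge1$ and all $n\ge1$,
\begin{equation}
\sigma_n\le\frac{U_\al}{c_\al}\le\sigma_n+\frac{(1/2)_{2n}}{(4\al^2-1)\,(2\al+3/2)_{2n-2}}. \label{encl}
\end{equation}
In particular, $\frac{16\al^2-4}{16\al^2-1}\,U_\al\le c_\al\le U_\al$. Moreover,
\begin{equation}
c_\al=\sqrt{8\pi\al}\left(\frac{4\al}{e}\right)^{2\al}\exp\left(-\frac7{48\al}+\frac1{32\al^2}+\frac{1207}{23040\,\al^3}+\ldots\right), \label{expn}
\end{equation}
where the exponent is a complete asymptotic series in $1/\al$ with rational coefficients.}

\medskip
Section 2 reviews earlier work and draws some consequences. Section 3 contains the proof of Theorem 1. Theorem 2 is proved by an independent and elementary argument in Section 4.

\section{{\large History and consequences}}

{\bf The minimal eigenvalue.} Kalyabin \cite{Ka1} improved the error in (\ref{bw}) to $O(1/\al)$, and in \cite{Ka2} he gave two-sided estimates whose quotient tends to $1$, also for weighted problems. Buoso and Freitas \cite{BF} treated balls of every dimension. In dimension one their bounds read $4^\al(2\al)!\le c_\al\le U_\al$, and the quotient of these tends to $\sqrt2$. They also obtained the order of growth of $\la_{k,\al}^{1/2\al}$ for fixed $k$. That further terms of (\ref{bw}) could be found is indicated in \cite{BW1}, but none is computed there.

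\head{Fixed order.} The other end of the spectrum is the subject of \cite{BW2}. For fixed natural $\al$, the numbers $\la_{k,\al}^{1/2\al}$ are shown there to be exponentially close to $n\pi$ ($\al$ odd) or $(n+\frac12)\pi$ ($\al$ even), where $n=n_0+k$ and $n_0$ is not determined. We know of no earlier formula that covers the range between the two ends.

\head{Between the two ends.} Throughout the paper, $q=e^{-t}$. Gauss' product for $\psi$ gives $\log\psi(q)=\sum_{n\ge1}q^n/(n(1+q^n))$, and so
\begin{equation}
S(q):=\frac{4q\psi'(q)}{\psi(q)}=4\sum_{n=1}^\iy\frac{q^n}{(1+q^n)^2}=\sum_{n=1}^\iy\frac1{\cosh^2(nt/2)}. \label{S}
\end{equation}
This function increases from $0$ to $\iy$, it is at most $2/t$, and $S(q)\sim2/t$ as $q\to1$. Hence the minimum in $\Lambda_\al(\ka)$ is attained at the unique $q$ with $\al S(q)=\ka$, and
\begin{equation}
\frac{d}{d\ka}\log\Lambda_\al(\ka)=t\le\frac{2\al}{\ka}. \label{dlog}
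\end{equation}
Theorem 1 now displays three kinds of behavior. Since $\log\psi(q)=q-q^2/2+O(q^3)$, we have
\[
\la_{k,\al}=\sqrt{8\pi\al}\left(\frac{4\al}{e}\right)^{2\al}\frac{(4\al)^k}{k!}\left[1+O\left(\frac{(k+1)^2}{\al}\right)\right]\quad\mbox{for}\quad k\le\sqrt\al .
\]
If $\al\to\iy$ and $k/\al\to S(q)$ with $0<q<1$, then $\la_{k+1,\al}/\la_{k,\al}\to1/q$ by (\ref{dlog}). Finally, put $N=k+(\al+1)/2$. Poisson summation gives
\[
\psi(e^{-t})=\sqrt{\frac{\pi}{2t}}\;e^{t/8}\sum_{n=-\iy}^\iy(-1)^ne^{-2\pi^2n^2/t}.
\]
If the sum were replaced by $1$, the minimum would be attained at $t=2\al/N$, and $\Lambda_\al(k+\frac12)$ would be $(\pi N)^{2\al}$. The sum changes the minimizer by the factor $1+O(t^{-1}e^{-2\pi^2/t})$, whence
\begin{equation}
\Lambda_\al\Big(k+\frac12\Big)=(\pi N)^{2\al}\exp\Big(-8\al\,e^{-\pi^2N/\al}(1+o(1))\Big)\quad\mbox{as}\quad N/\al\to\iy. \label{large}
\end{equation}
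Since the sum is less than $1$, the quotient $\Lambda_\al(k+\frac12)/(\pi N)^{2\al}$ is exponentially small in $\al$ when $N/\al$ is bounded. Thus, as $\al\to\iy$, {\em the formula $\la_{k,\al}\sim(\pi N)^{2\al}$ is true if and only if $\pi^2N/\al-\log\al\to+\iy$.}

For $k=0$, $(\pi N)^{2\al}$ is the conjecture that was discussed and refuted in \cite{BW1}. We see that it becomes correct at indices of size $\pi^{-2}\al\log\al$. It also follows from (\ref{main}) and (\ref{large}) that the $n_0$ above is the integral part of $(\al+1)/2$ for all large $\al$. The value $n_0\sim4\al/(\pi e)$ suggested in \cite{BW2} comes from using the large index formula at $k=0$.

\head{The error term.} By (\ref{expn}) and the above expansion of $\log\psi$, the bracket in (\ref{main}) is $1-11/(96\al)+O(\al^{-2})$ for $k=0$. For $\al=1$ we have $\la_{k,1}=(\pi N)^2$ and $\gamma_k=1+1/(24k)+O(k^{-2})$, so the bracket is $1-1/(24k)+O(k^{-2})$.

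\head{Origin of the methods.} Matching a global phase function with local models is the scheme of the Riemann-Hilbert analysis of orthogonal polynomials \cite{DKMVZ}. Doing this with smooth cutoffs follows \cite{MM}, and Lemma 2 is the similarity principle of Bers and Vekua \cite{Vek}. Lemma 1 is modeled on Gaussian quadrature. Elliptic integrals already govern the eigenvalue asymptotics in Widom's paper \cite{Wid}. The basis of Section 4 has been used for numerical eigenvalue bounds in \cite{DKK}. Standard facts on special functions are taken from \cite{DLMF}.

\section{{\large Proof of the main result}}

We write $x=u+iv$ and denote the open first quadrant by $\cQ$. Functions on $\cQ$ are extended to its boundary by continuity. The letters $C$ and $c$ stand for positive constants independent of $k$ and $\al$. We shall construct quadrature formulas whose weights are close to $|x|^{2\al}-\mbox{const}$ and which have exactly $k$ negative coefficients.

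\head{A quadrature formula.} Let $z>0$ and $|\tau|\le1/4$. Call a function $r$, holomorphic for $v>0$, {\em admissible} if it has the following properties. The constants in (i) and (iii) may depend on all parameters.
\begin{itemize}
\item[(i)] It is continuous for $v\ge0$ except at real {\em nodes}. There are $k$ inner nodes in $(-1,1)$, and outer nodes $\pm x_j$ with $1<x_1<x_2<\ldots$ and
$zx_j=\pi(j+(k+\al+\tau)/2)+O(1/j)$.
\item[(ii)] At a node $\xi$, the function $2\pi i(x-\xi)r(x)$ has a limit $\rho_\xi$, which is negative at inner nodes and positive at outer nodes. The {\em weight} $W=2\re r$ is locally bounded on the real line.
\item[(iii)] $r(x)=O(|x|^{2\al+2\tau}e^{-2zv})$ on a sequence of semicircles $|x|=R_n\to\iy$.
\end{itemize}

\head{Lemma 1.} {\em Let $r$ be admissible and let $p_0,p_1>0$. If $W\le p_1|x|^{2\al}-p_0$ on the real line, then $\la_{k,\al}\ge(2z)^{2\al}p_0/p_1$. If $W\ge p_1|x|^{2\al}-p_0$, then $\la_{k,\al}\le(2z)^{2\al}p_0/p_1$.}

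\medskip\noindent
{\em Proof.} Use the interval $[-\frac12,\frac12]$ and put $\phi(x)=\widehat f(2zx)$. Then $\phi$ is entire of exponential type at most $z$, and (\ref{ray}) equals $(2z)^{2\al}\int|x|^{2\al}|\phi|^2/\int|\phi|^2$. Suppose that
\begin{equation}
\phi(x)=O\big((1+|x|)^{-\al-1-\tau}e^{z|v|}\big). \label{decay}
\end{equation}
Integrate $r(x)\phi(x)\overline{\phi(\bar x)}$ around the half-disk of radius $R_n$, indented at the nodes, and take real parts. We get
\begin{equation}
\int_{-R_n}^{R_n}W|\phi|^2dx=\sum_{|\xi|<R_n}\rho_\xi|\phi(\xi)|^2+o(1). \label{quad}
\end{equation}
The space $C_0^\iy(-\frac12,\frac12)$ is dense in the form domain, and its elements satisfy (\ref{decay}). Each of its subspaces of dimension $k+1$ contains an $f\ne0$ for which $\phi$ vanishes at the inner nodes. The sum in (\ref{quad}) is then nonnegative, and the first assertion follows.

Next let $\beta=(k+\al+\tau)/2$, $y_j=\pi(j+\beta)/z$, and $\Pi(x)=\prod_j(1-x^2/x_j^2)$. The same product with $y_j$ in place of $x_j$ is a constant divided by $\Gamma(1+\beta+zx/\pi)\Gamma(1+\beta-zx/\pi)$, so it is $O((1+|x|)^{-1-2\beta}e^{z|v|})$. Since $x_j^2-y_j^2=O(1)$, the quotient of the two products is bounded outside small disks of fixed radius about the points $\pm y_j$. By the maximum principle, the estimate holds for $\Pi$ everywhere. Hence $\phi=P\Pi$ satisfies (\ref{decay}) for every polynomial $P$ of degree at most $k$. By the Paley-Wiener theorem, these $\phi$ come from a subspace of dimension $k+1$ of the form domain. For them the sum in (\ref{quad}) is nonpositive, which gives the second assertion. $\square$

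\head{Two tools.} The first tool removes a small failure of analyticity.

\head{Lemma 2.} {\em Let $r$ satisfy {\rm (i)--(iii)} and $r(-\bar x)=\overline{r(x)}$. Suppose that, for $v>0$, $r$ is $C^1$ and $\db r=\mu r$ with $\|\mu\|_{L^\iy}+\|\mu\|_{L^{3/2}}\le\eps$. Extend $\mu$ by $\mu(\bar x)=\overline{\mu(x)}$. Then there is a continuous function $\eta$ on the plane such that $re^\eta$ is admissible and $|\eta|\le C\eps$. It is real and even on the real line and holomorphic off the support of $\mu$.}

\medskip\noindent
{\em Proof.} Let $\eta$ be the convolution of $\mu$ with $-1/(\pi x)$. This kernel lies in $L^1+L^3$, so $\eta$ is continuous and $|\eta|\le C\eps$. Since $\db\eta=-\mu$, the function $re^\eta$ is holomorphic for $v>0$. The symmetries of $\mu$ give $\eta(\bar x)=\eta(-\bar x)=\overline{\eta(x)}$. $\square$

\medskip
The second tool is the Liouville-Green estimate \cite[Chapter 6]{Olv}. Consider $V''=(\nu^2+g(Y))V$ along a polygonal path that ends with a ray and on which $\re(\nu Y)$ does not decrease. If $J=\int|g|\,|dY|$ is finite, then exactly one solution satisfies $Ve^{\nu Y}\to1$ at infinity, and on the whole path
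\begin{equation}
|Ve^{\nu Y}-1|\le e^{J/|\nu|}-1. \label{LG}
\end{equation}

\head{The phase functions.} Given $\ka>0$, let $q$ be determined by $\al S(q)=\ka$. Let $m$ be the elliptic modulus with nome $q$, and let $\bK,\bK',{\bf E}$ be the complete elliptic integrals, so that $t=\pi\bK'/\bK$. Put
\[
B=2\bK/\pi,\qquad A=mB,\qquad D^2=B^2(1-{\bf E}/\bK),
\]
\[
R(X)=\sqrt{A^2-X^2}\sqrt{B^2-X^2},\qquad h(X)=i\int_0^X\frac{D^2-\xi^2}{R(\xi)}\,d\xi\qquad(X\in\cQ),
\]
with $R(0)>0$. The substitution $X=A\,{\rm sn}\,y$ gives $h=iBZ(y)$, where $Z$ is Jacobi's zeta function. As $Z(\bK)=0$ and $Z(\bK+i\bK')=-\pi i/(2\bK)$, we have $h(A)=0$ and $h(B)=1$, and therefore $D^2<A^2$. It follows that
\begin{equation}
\begin{array}{ll}
h/i>0\ \mbox{ on }(0,A),&\quad h\mbox{ increases from $0$ to $1$ on }[A,B],\\[1mm]
(h-1)/i>0\ \mbox{ on }(B,\iy),&\quad h<0\ \mbox{ on the positive imaginary axis},
\end{array} \label{signs}
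\end{equation}
and that $h(X)=iX+1+O(1/X)$ at infinity.

We need two integrals of $h$. With $y=By'$ we have
\[
BZ(y)=4\sum_{n\ge1}\frac{q^n\sin2ny'}{1-q^{2n}},\qquad
\frac{d\log{\rm sn}\,y}{dy'}=\cot y'-4\sum_{n\ge1}\frac{q^n\sin2ny'}{1+q^n}.
\]
Since $\int_0^{\pi/2}\sin2ny'\cot y'\,dy'=\pi/2$, multiplication and integration give
\begin{equation}
\int_0^A\frac{h(X)}{iX}\,dX=\sum_{n\ge1}\frac{4q^n}{1-q^{2n}}\left(\frac\pi2-\frac{\pi q^n}{1+q^n}\right)=\frac\pi2\,S(q). \label{per}
\end{equation}
Define $z_0\in(A,B)$ by $\log(B/z_0)=\int_A^Bh(X)\,dX/X$, and put $z=\al z_0$. We claim that
\begin{equation}
(2z)^{2\al}=\Lambda_\al(\ka). \label{zL}
\end{equation}
Let a dot denote the derivative in $q$ at fixed $X$. By (\ref{signs}) and the oddness of $h'(X)X$ under $X\to-X$, the function $\dot hR/(iX)$ extends evenly across the imaginary axis and is real on both axes. It is bounded at $0$, $A$, $B$, and $\iy$. By reflection it is a constant $\delta$. Hence the derivative of (\ref{per}) is $\delta\bK/B$, and the derivative of $\log z_0$ is $\delta\bK'/B$. So $2\al\,d\log z_0=t\,d\ka$, in agreement with (\ref{dlog}). As $q\to0$, we have $A,D\to0$, $B\to1$, and $h\to1-\sqrt{1-X^2}$, which gives $z_0\to2/e$. Both sides of (\ref{zL}) thus tend to $(4\al/e)^{2\al}$, and the claim follows.

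Now rescale. Put $a=A/z_0$, $b=B/z_0$, and $H(x)=h(z_0x)$, so that $a<1<b$, and let
\[
\Phi(x)=\frac\al i\int_a^xH(\xi)\frac{d\xi}\xi,\qquad
\Psi(x)=\Phi(x)+i\al\log x=\frac\al i\int_b^x(H(\xi)-1)\frac{d\xi}\xi,
\]
\[
r_\iy=-ie^{2i\Phi}=-ix^{2\al}e^{2i\Psi}.
\]
On $[0,a]$, $\Phi$ increases from $-\pi\ka/2$ to $0$. On $(a,b)$, both $i\Phi$ and $i\Psi$ are positive. On $[b,\iy)$, $\Psi$ increases from $0$ to $\iy$. On the imaginary axis, $\re\Phi=-\pi\ka/2$. Since $\Psi'=z+O(x^{-2})$, these facts give
\begin{equation}
\Psi(x)=zx-\pi(\ka+\al)/2+O(1/x)\quad\mbox{as}\quad x\to\iy. \label{inf}
\end{equation}
Finally, in $\cQ$ we have
\begin{equation}
\im H>0,\qquad\re\Phi'>0>\im\Phi',\qquad\re\Psi'>0,\qquad\im\Psi'>0. \label{max}
\end{equation}
Indeed, by (\ref{signs}) the weak inequalities hold on the boundary and at infinity, and the singular part $i\al/x$ of $\Psi'$ at the origin takes values in $\cQ$. So the maximum principle applies.

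\head{Small indices: two models.} Let $k\le C_0\al$, where $C_0$ is an arbitrary constant on which the estimates may depend. Take $\tau=0$ and $\ka=k+\frac12$. Then $q\le q_1<1$. The quantities $a$, $b$, and, away from the origin, $\Phi/\al$ and $\Psi/\al$ depend only on $q$ and are continuous for $0\le q\le q_1$. At $q=0$ we have $a=0$ and $b=e/2$, and (\ref{max}) remains true. Fix $d>0$ such that always $a\le1-3d$ and $b\ge1+3d$, and let $\Sigma$ be the half-strip $|u-1|\le2d$, $v\ge0$. By (\ref{max}), $\re\Phi>0>\re\Psi$ in $\Sigma$ for $v>0$. Compactness and the behavior of $h$ at infinity therefore give
\begin{equation}
|\Phi|,\ |\Psi|\ge c\al(1+v)\quad\mbox{in }\Sigma. \label{big}
\end{equation}

The Schwarz-Christoffel integral
\[
F(\zeta)=\frac1{2i}\int_{2\sqrt\ka}^\zeta\sqrt{\xi^2-4\ka}\,d\xi
\]
maps $\cQ$ conformally onto $\{\re F>0\}\cup\{\re F>-\pi\ka/2,\ \im F>0\}$. By (\ref{max}), $\re\Phi$ and $\im\Phi$ increase with $v$, so $\Phi$ maps the half-strip $0<u<b$, $v>0$ into this domain. Thus $\zeta(x)=F^{-1}(\Phi(x))$ is defined there. By reflection it is holomorphic for $|u|<b$. It is odd, it is real with positive derivative on $(-b,b)$, and $\zeta(a)=2\sqrt\ka$.

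Let $He_k$ be the monic Hermite polynomial for the weight $e^{-\xi^2/2}$. The functions
\[
D_1=e^{-\zeta^2/4}He_k(\zeta),\qquad D_2=e^{\zeta^2/4}\int_{-\iy}^\iy\frac{He_k(\xi)e^{-\xi^2/2}}{\xi-\zeta}\,d\xi\quad(\im\zeta>0)
\]
solve Weber's equation $D''=(\zeta^2/4-\ka)D$. Our first model is
\[
r_1(x)=\frac{i\gamma_k}{2\pi}\,\frac{D_2(\zeta(x))}{D_1(\zeta(x))}.
\]
It satisfies $r_1(-\bar x)=\overline{r_1(x)}$, and $2\re r_1=-\gamma_k$ on the real line. Its poles come from the $k$ zeros of $He_k$. These lie in $(-2\sqrt\ka,2\sqrt\ka)$, so the poles lie in $(-a,a)$. At each of them, $\rho_\xi$ is a negative multiple of a Gauss-Hermite quadrature weight and hence negative.

As functions of $F$, the products $(\zeta^2-4\ka)^{1/4}D_j$ solve $V''=(-1+g)V$ with $g=\ka^{-2}g_1(F/\ka)$. Here $g_1$ is a fixed function, regular for $\re F\ge0$, $F\neq0$, and of order $|F|^{-2}$ both at $0$ and at $\iy$. So $|g|\le C|F|^{-2}$ in this half-plane. For $x\in\Sigma$, apply (\ref{LG}) with $\nu=\pm i$ on the paths that go horizontally from $\Phi$ to $\Phi+|\Phi|$ and then vertically to $\mp i\iy$. On them, $J=O(1/|\Phi|)$. At infinity,
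\[
D_1\sim\zeta^ke^{-\zeta^2/4},\qquad D_2\sim-\sqrt{2\pi}\,k!\,\zeta^{-k-1}e^{\zeta^2/4},\qquad e^{2iF}\sim(\ka/e)^\ka\zeta^{-2\ka}e^{\zeta^2/2}.
\]
The definition of $\gamma_k$ now gives $r_1=r_\iy[1+O(1/|\Phi|)]$ in $\Sigma$. The last three formulas also show that $r_1\sim r_\iy$ as $v\to\iy$ with $0\le u\le1+2d$.

For $u>a$ and $v>0$, (\ref{max}) shows that $0<\arg\Psi<3\pi/2$, and that $\arg\Psi>\pi/2$ if $u<b$. Hence $\widetilde\zeta=(3\Psi/2)^{2/3}$ maps this region into the upper half-plane and is real on $(a,\iy)$. Our second model is
\[
r_3(x)=\frac{x^{2\al}}2\left(1-i\,\frac{\Bi(-\widetilde\zeta)}{\Ai(-\widetilde\zeta)}\right)
=x^{2\al}e^{-\pi i/3}\,\frac{\Ai(e^{-\pi i/3}\widetilde\zeta)}{\Ai(-\widetilde\zeta)}.
\]
On the real line, $2\re r_3=x^{2\al}$. The poles $x_j>b$ come from the zeros of $\Ai$, so $\Psi(x_j)=\pi(j-\frac14)+O(1/j)$. By (\ref{inf}), this is the condition in (i). The numbers $\rho_{x_j}$ are positive because $(\Bi/\Ai)'=1/(\pi\Ai^2)$. The asymptotics of $\Ai$ give $r_3=r_\iy[1+O(1/|\Psi|)]$ in $\Sigma$. Together with (\ref{inf}) they also give the estimate (iii), on circles that pass midway between consecutive poles.

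\head{Small indices: patching.} On $[1-2d,1+2d]$ we have $i\Phi,\,i\Psi\ge c\al$. So there is a fixed $v_0>0$ such that $|r_\iy|\ge e^{c\al}(1+|x|^{2\al})$ in the part of $\Sigma$ where $v\le v_0$. Let $\chi_0$ be smooth, equal to $1$ near $0$, and zero on $[v_0,\iy)$, and put
\[
r_2=r_\iy+\tfrac12(x^{2\al}-\gamma_k)\chi_0(v).
\]
Since $r_\iy$ is imaginary on $(a,b)$, we have $2\re r_2=x^{2\al}-\gamma_k$ there. Choose a smooth partition of unity $\chi_1,\chi_2,\chi_3$ on $[0,\iy)$ with supports in $[0,1-d]$, $[1-2d,1+2d]$, and $[1+d,\iy)$, respectively. Put $r=\sum_j\chi_j(u)r_j(x)$ for $u\ge0$, and $r(-\bar x)=\overline{r(x)}$.

This function satisfies (i)--(iii). In $\cQ$ it is holomorphic outside $\Sigma$. In $\Sigma$, by (\ref{big}), each $r_j/r_\iy-1$ is $O(1/(\al(1+v)))$, and for large $\al$ so is $\db r/r$. Lemma 2 therefore applies with $\eps=C/\al$. The weight of $r$ is
\[
u^{2\al}-\gamma_k-\chi_1u^{2\al}+\chi_3\gamma_k=u^{2\al}-\gamma_k+O(e^{-c\al})\qquad(u\ge0).
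\]
Since $\gamma_k$ is bounded and bounded away from zero, the weight $W$ of $re^\eta$ satisfies
\[
\big|W-(|x|^{2\al}-\gamma_k)\big|\le\frac C\al\,(|x|^{2\al}+\gamma_k).
\]
Lemma 1 and (\ref{zL}) give (\ref{main}) for $k\le C_0\al$ and large $\al$.

\head{Large indices: the Bessel model.} Now let $k\ge C_0\al$ and $\ka=k+\frac12+\tau$ with $|\tau|\le1/4$. The estimates will be uniform in $\tau$. The interval $(a,b)$ may now be arbitrarily short, and we need one model that covers all of it.

The function $Y=\om-\coth\om$ maps the half-strip $\re\om>0$, $|\im\om|<\pi/2$ conformally onto $\{\re Y<0\}\cup\{|\im Y|<\pi/2\}$, as one sees by following the boundary. The rule $\om(Y+\pi i)=\om(Y)+\pi i$ for $\re Y>0$ extends the inverse to the plane $\cD$ slit along $\pm i[\pi/2,\iy)$. We have $\re\om>0$ in $\cD$, and $\om=Y+1+o(1)$ as $\re Y\to+\iy$. For $x\in\cQ$ put
\[
\nu=\frac{\al\log x}{\pi i},\qquad Y=\frac{\pi\Phi}{\al\log x}+\frac{\pi i}2=\frac{\pi\Psi}{\al\log x}-\frac{\pi i}2 .
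\]
Then $\re\nu>0$ and $-2\nu Y=2i\Phi-\al\log x$.

We show that $Y\in\cD$. Otherwise $G(\ell):=i\Phi(e^\ell)/\al-\delta\ell$ vanishes at $\ell=\log x$ for some real $\delta\notin(0,1)$. On $[\log a,\log b]$, $G$ is real, with the end values $-\delta\log a$ and $(1-\delta)\log b$. So it has a zero $\ell_0$ there. But $G'=H-\delta$ has positive imaginary part in the strip $0<\im\ell<\pi/2$. Integration along the segment from $\ell_0$ to $\log x$ shows that $G(\log x)\ne0$, a contradiction.

We may therefore define $s=\nu/\sinh\om(Y)$. More precisely, $\log s=\log\nu-\log\sinh\om$ with the branches that are real for positive $\nu$ and $\om$. For $0<x\le a$, both $Y$ and $\om$ lie on $\pi i/2+[0,\iy)$. For $a<x<1$, $Y$ moves upward on the slit, so it lies on the left bank and $\om\in i(0,\pi/2)$. In both cases $\arg\sinh\om=\pi/2=\arg\nu$. The same holds for $x>1$ with $-\pi/2$. As $x\to1$, we have $\om\sim-1/Y$ and $s\to i\Phi(1)>0$. Thus $\log s$ is real on $(0,\iy)$ and extends holomorphically to $u>0$.

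Put $w=x^{2\al}-1=2ix^\al\sin\pi\nu$. The model is
\begin{equation}
r_B=-\pi i\,x^\al\,\frac{I_\nu(s)}{K_\nu(s)}=w\,\frac{I_\nu(s)}{I_\nu(s)-I_{-\nu}(s)}. \label{rB}
\end{equation}
If $\nu$ is imaginary and $s>0$, then $I_{-\nu}(s)=\overline{I_\nu(s)}$. This number is not zero, because $I_0>0$ and because $I_{\pm\nu}$ are independent solutions of Bessel's equation for $\nu\ne0$. Let $\theta_B$ be the continuous argument of $I_\nu(s)$ on $x>0$ with $\theta_B(1)=0$. Then
\begin{equation}
r_B=\tfrac12\,w\,(1-i\cot\theta_B)\quad\mbox{for}\quad x>0. \label{cot}
\end{equation}
There is no pole at $x=1$, since $K_0(s)>0$.

\head{The model's asymptotics.} Fix a small absolute constant $d>0$, and let $\cA$ be the half-annulus $d/2\le|x-1|\le4d$, $v\ge0$. Its {\em top} is the part where $v\ge d/2$, and its {\em sides} are the parts where $|u-1|\ge d/2$.

As $q\to1$, we have $m\to1$ and $D^2/B^2\to1$. Hence $a$, $b$, and $D^2/z_0^2$ tend to $1$, while $z_0\sim B\sim\pi/t$ and $\pi\ka/(2z)\to1$. So $H'/(iz_0)\to1$ uniformly for $|x-1|\ge d/2$. Integrating from $0$ along paths in this region, we get
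\begin{equation}
z/\al\to\iy,\qquad\Phi'=z(1+o(1)),\qquad\Phi=z(x-1)(1+o(1))\quad\mbox{for }|x-1|\ge d/2. \label{q1}
\end{equation}
In $\cA$ it follows that $Y=(\pi z/\al)(1+O(d)+o(1))$, and $\arg\nu=\arg(x-1)-\pi/2+O(d)$. We choose $d$ small and then $C_0$ large. Then $c\al\le|\nu|$, $\re Y\ge1$, and $|\arg Y|\le1/20$ in $\cA$. Moreover, $|\arg\nu|\le\pi/2-1/10$ on the top and $|\arg\nu|\ge1/10$ on the sides.

For $|u-1|\ge d/2$ define
\[
w_0=-1,\quad\theta_\iy=\Phi-\pi/4\quad(u<1),\qquad w_0=x^{2\al},\quad\theta_\iy=\Psi+\pi/4\quad(u>1).
\]
Then $r_\iy=-w_0e^{2i\theta_\iy}$, and $\theta_\iy$ is real for $v=0$. By (\ref{q1}), $\re\theta_\iy'\ge z/2$, so $\im\theta_\iy\ge zv/2$. On the sides, $w/w_0=1+O(e^{-c\al})$.

Now freeze $\nu$, regard $s=\nu/\sinh\om(Y)$ as a function of $Y\in\cD$, and put $p=\coth\om$. Since $dY=-p\,d\log s$ and $\nu^2+s^2=\nu^2p^2$, the products of $p^{1/2}$ with $I_{\pm\nu}(s)$ and $K_\nu(s)$ solve
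\[
V''=(\nu^2+g)V,\qquad g=\frac{(1-p^2)(p^2-5)}{4p^6}.
\]
The function $g$ is holomorphic in $\cD$. It is $O(e^{-2\re Y})$ for $\re Y\ge1$ and $O(Y^{-2})$ as $Y\to-\iy$. The behavior of the Bessel functions for small and large $s$ gives
\[
p^{1/2}I_{\pm\nu}(s)e^{\pm\nu Y}\to\frac{(\nu/e)^{\pm\nu}}{\Gamma(1\pm\nu)}\ \ (\re Y\to+\iy),\qquad
p^{1/2}K_\nu(s)e^{-\nu Y}\to\sqrt{\frac\pi{2\nu}}\ \ (Y\to-\iy).
\]
We apply (\ref{LG}) three times.
\begin{itemize}
\item For $I_\nu$ and $x\in\cA$, use the horizontal ray from $Y$ to $+\iy$.
\item For $I_{-\nu}$ and $x$ in the sides, use a ray $Y+e^{i\delta}[0,\iy)$ with $|\delta|=\pi/2-1/10$ and $\re(\nu e^{i\delta})\le0$.
\item For $K_\nu$ and $x$ in the top, use the segment from $Y$ to $0$ followed by the negative real axis. This is allowed because $\re(\nu Y)>0$ and $\re\nu>0$.
\end{itemize}
In each case $J=O(1)$. Put $E=(\pi/(2\nu p))^{1/2}e^{\nu Y}$. Stirling's formula and the reflection formula for $\Gamma$ show that the three quotients
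\begin{equation}
\frac{I_\nu(s)}{(2\pi\nu p)^{-1/2}e^{-\nu Y}}\ \mbox{ in }\cA,\qquad
\frac{\pi I_{-\nu}(s)}{2E\sin\pi\nu}\ \mbox{ on the sides},\qquad
\frac{K_\nu(s)}E\ \mbox{ on the top} \label{three}
\end{equation}
are $1+O(1/\al)$. Consequently,
\begin{equation}
r_B=r_\iy[1+O(1/\al)]\quad\mbox{on the top}, \label{top}
\end{equation}
and $I_\nu/I_{-\nu}=e^{2i\theta_\iy}[1+O(1/\al)]$ on the sides. Hence $\theta_B$ extends holomorphically to the sides, with $I_\nu/I_{-\nu}=e^{2i\theta_B}$, and
\begin{equation}
\theta_B-\theta_\iy=O(1/\al). \label{side}
\end{equation}
We have to check that no multiple of $\pi$ is missing from (\ref{side}). On the simply connected set of pairs $(\nu,s)$ with $\nu$ imaginary and $s>0$, the continuous argument of $I_\nu(s)$ that vanishes for $\nu=0$ is $\im(\nu\log(s/2)-\log\Gamma(1+\nu))+o(1)$ as $s\to0$. For real $x$, the horizontal ray used above corresponds to $s$ decreasing to $0$, and the first quotient in (\ref{three}) stays near $1$ along it. So $\theta_B=\im(-\nu Y-\frac12\log\nu)+O(1/\al)$, which is (\ref{side}).

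By reflection and Cauchy's estimate, the derivative of $\theta_B-\theta_\iy$ is also $O(1/\al)$ for $d\le|u-1|\le2d$, $v\le3d$. In this region, therefore, $\re\theta_B'\ge z/4$, and $|e^{2i\theta_B}|<1$ for $v>0$.

\head{The model's poles.} Choose real $x_-<1<x_+$ with $d\le|x_\pm-1|\le2d$ and $\theta_B(x_\pm)=\pm\pi(n_\pm+\frac12)$ for integers $n_\pm\ge0$. By (\ref{cot}), $K_\nu(s)$ has at least $n_++n_-$ distinct zeros in $(x_-,x_+)$.

We count all its zeros in the rectangle $x_-<u<x_+$, $|v|<d$. Their number is $1/\pi$ times the increment of $\arg K_\nu(s)$ along the upper half of the boundary. By (\ref{three}), $K_\nu/E$ is $1+O(1/\al)$ on the horizontal part and $(1-e^{2i\theta_B})[1+O(1/\al)]$ on the vertical parts. The factor $1-e^{2i\theta_B}$ has positive real part and equals $2$ at $x_\pm$. So, up to $O(1/\al)$, the increment is that of $\arg E$. The factor $p^{-1/2}$ is near $1$ and real at $x_\pm$, and contributes nothing. The factor $\nu^{-1/2}$ contributes $-\pi/2$, and $e^{\nu Y}$ contributes
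\[
\Psi(x_+)-\Phi(x_-)=\theta_B(x_+)-\theta_B(x_-)-\pi/2+O(1/\al).
\]
For large $\al$ the number of zeros is thus exactly $n_++n_-$.

It follows that all these zeros are real and simple. On $[x_-,x_+]$, the function $\theta_B$ passes each multiple of $\pi$ in its range exactly once, with positive derivative at the nonzero multiples. Together with (\ref{three}), we also see that $r_B$ has no poles for $|u-1|\le2d$, $0<v\le3d$.

\head{Large indices: patching.} Patching alone would give the relative error $O(1/\al)$. To reach $O(1/k)$ we use the parameter $\tau$ to tilt the weight. Fix a smooth probability density $\varrho$ with support in $(\frac14,\frac12)$, and put
\[
M(x)=\exp\left(\tau\int\log\frac{x^2-\xi^2}{1-\xi^2}\,\varrho(\xi)\,d\xi\right)\qquad(x\in\cQ),
\]
with the principal logarithm. The argument of $M$ is $\pi\tau$ on the imaginary axis and $\varphi(u):=\pi\tau\int_u^\iy\varrho(\xi)\,d\xi$ on the positive real axis. Also, $|M(x)|=O(|x|^{2\tau})$ at infinity. For $\tau\ne0$,
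\begin{equation}
|M(u)|^{1/\tau}\le\max(1/3,u^2)\quad(0\le u\le1),\qquad|M(u)|^{1/\tau}\ge u^2\quad(u\ge1). \label{tilt}
\end{equation}

Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[-d,d]$, and supported in $(-2d,2d)$. Extend $\chi(u-1)$ and $\varphi(u)$ by
\[
\widetilde\chi(x)=\chi(u-1)+iv\chi'(u-1),\qquad\widetilde\varphi(x)=\varphi(u)+iv\varphi'(u).
\]
Then $\db\widetilde\chi$ and $\db\widetilde\varphi$ are $O(v)$. We work in the region $u\ge0$, $0\le v\le d(1+u^2)$. For $|u-1|\le d$ put $r_0=r_B$ and $w_*=w$. For $|u-1|\ge d$ put
\[
w_*=w_0+\widetilde\chi\,(w-w_0),\qquad\theta_*=\theta_\iy+\widetilde\chi\,(\theta_B-\theta_\iy),\qquad\theta=\theta_*+\frac{\widetilde\varphi}2,
\]
\[
r_0=\frac{w_*e^{2i\theta_*}}{e^{2i\theta}-1}.
\]
By (\ref{rB}), the two definitions fit together smoothly. Finally, with $\chi_*=\chi(2v/(1+u^2))$, let
\[
r=M\,[\chi_*r_0+(1-\chi_*)r_\iy].
\]
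On the imaginary axis, $\re\theta=-\pi(k+1)/2$ and $Mr_\iy$ is real. Near that axis, $Mr_0$ and $Mr_\iy$ are holomorphic. So the rule $r(-\bar x)=\overline{r(x)}$ gives a smooth extension.

We verify the hypotheses of Lemma 2. For $|u-1|\ge d$ we have $\im\theta\ge zv/4$, and hence $|e^{2i\theta}/(e^{2i\theta}-1)|\le2/(zv)$. Since $\db\theta=O(v)$ and $z\ge\al$,
\[
\frac{\db r_0}{r_0}=\frac{\db w_*}{w_*}+2i\,\db\theta_*-\frac{2ie^{2i\theta}}{e^{2i\theta}-1}\,\db\theta=O\left(\frac1\al\right).
\]
This expression vanishes outside a fixed bounded set. Where $\chi_*\ne1$ we have $v\ge d(1+u^2)/2$. There, by (\ref{top}) and (\ref{side}), $r_0/r_\iy-1$ is $O(1/\al)$ for $|u-1|\le2d$ and $O(e^{-zv/2})$ otherwise. So $\db r=\mu r$ with $\|\mu\|_{L^\iy}+\|\mu\|_{L^{3/2}}\le C/\al$, and $\mu=0$ for $|x-1|<d/2$.

On the positive axis, with $\theta=\theta_B$ for $|u-1|\le d$,
\[
r=\tfrac12\,|M|\,w_*(1-i\cot\theta).
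\]
For $|u-1|\ge d$ we have $\theta'>0$. In view of the count above, the nodes on $[0,\iy)$ are the points where $\theta$ is a nonzero multiple of $\pi$, and each multiple is passed once. At a node, $\rho_\xi=\pi|M|w_*/\theta'$ has the sign of $\xi-1$. Since $\theta(0)=-\pi(k+1)/2$ and $\theta(1)=0$, there are exactly $k$ nodes in $(-1,1)$. The outer nodes satisfy $\theta(x_j)=\pi j$. By (\ref{inf}), this gives (i), and (iii) holds on circles that pass midway between consecutive nodes.

Lemma 2 now provides the admissible function $re^{\eta-\eta(1)}$. Its weight $W$ is even and equals $|M|w_*e^{\eta-\eta(1)}$ for $u\ge0$. As $\eta$ is $O(1/\al)$ and holomorphic for $|x-1|<d/2$, we obtain
\[
\log\frac{W(u)}{u^{2\al}-1}=\log|M(u)|+O\left(\frac{\min(1,|u-1|)}\al\right)\qquad(u\ge0).
\]
By (\ref{tilt}), $\log|M(u)|$ has the sign of $\tau(u-1)$, and its modulus is at least $c|\tau|\min(1,|u-1|)$. So there is a constant $C_1$ such that, for large $\al$, $W\ge|x|^{2\al}-1$ when $\tau=C_1/\al$ and $W\le|x|^{2\al}-1$ when $\tau=-C_1/\al$. Lemma 1 and (\ref{zL}) yield
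\[
\Lambda_\al\Big(k+\frac12-\frac{C_1}\al\Big)\le\la_{k,\al}\le\Lambda_\al\Big(k+\frac12+\frac{C_1}\al\Big).
\]
By (\ref{dlog}), both bounds are $\Lambda_\al(k+\frac12)[1+O(1/k)]$. Since $\gamma_k=1+O(1/k)$, this is (\ref{main}) for $k\ge C_0\al$ and large $\al$.

\head{Bounded orders.} It remains to consider $1\le\al\le n$ for a fixed integer $n$. By H\"older's inequality, $\la_{k,\al}^{1/2\al}$ is nondecreasing in $\al$. On the span of the functions $\sin j\pi y$ with $1\le j\le k+1+n$, the boundary conditions of order $n$ impose at most $n$ linear constraints. Hence
\[
\pi(k+1)\le\la_{k,\al}^{1/2\al}\le\pi(k+1+n).
\]
Together with (\ref{large}), this shows that $\la_{k,\al}/(\gamma_k\Lambda_\al(k+\frac12))=1+O(1/(k+1))$ for these $\al$. The proof of Theorem 1 is complete.

\section{{\large Another approach to the minimal eigenvalue}}

For $k=0$ the Rayleigh-Ritz method gives more precise information, because the trace of the neglected part can be summed exactly.

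\head{A Gram matrix.} We use the interval $[-1,1]$, on which the eigenvalues are $4^{-\al}\la_{k,\al}$. The products of $(1-y^2)^\al$ with polynomials are dense in the form domain. To see this, take $f\in C_0^\iy(-1,1)$ and approximate $f/(1-y^2)^\al$ by polynomials in $C^l[-1,1]$ with $l>\al$. Up to constant factors, the Fourier transforms of the Gegenbauer functions $(1-y^2)^\al C_j^{(\al+1/2)}(y)$ are
\[
\phi_j(\xi)=(\al+j+1/2)^{1/2}\,\xi^{-\al-1/2}J_{\al+j+1/2}(\xi).
\]
The Weber-Schafheitlin formula says that, for $\mu+\nu+1>\delta>0$,
\[
\int_0^\iy\frac{J_\mu(\xi)J_\nu(\xi)}{\xi^\delta}\,d\xi=
\frac{\Gamma(\delta)\,\Gamma\big(\frac{\mu+\nu+1-\delta}2\big)}{2^\delta\,\Gamma\big(\frac{\mu+\nu+1+\delta}2\big)\Gamma\big(\frac{\delta+1+\mu-\nu}2\big)\Gamma\big(\frac{\delta+1-\mu+\nu}2\big)}.
\]
Taking $\delta=1$, we see that the $\phi_j$ are orthonormal in $L^2({\bf R},|\xi|^{2\al}d\xi)$. Hence $4^\al/c_\al$ is the norm of their Gram matrix in $L^2({\bf R})$. Taking $\delta=2\al+1$, we find that $\|\phi_0\|_2^2=4^\al/U_\al$. Let $G$ be the Gram matrix divided by this number. Then $\|G\|=U_\al/c_\al$, and $G$ is the direct sum of an even and an odd block. The even block is (\ref{gij}). The diagonal entries of $G$ are
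\[
G_{jj}=\frac{2\al+2j+1}{2\al+1}\,\frac{(1/2)_j}{(2\al+3/2)_j}=\frac{T_j-T_{j+2}}{4\al^2-1},\qquad T_j=\frac{(1/2)_j}{(2\al+3/2)_{j-2}},
\]
and $T_j\to0$ as $j\to\iy$.

\head{The bounds.} The trace of the odd block is $T_1/(4\al^2-1)=(4\al+1)/(16\al^2-4)<1$. So $\|G\|$ is the norm of the even block, which is at least $\sigma_n$. The norm of a positive semidefinite $2\times2$ block matrix is at most the sum of the norms of its diagonal blocks. Therefore
\[
\|G\|\le\sigma_n+\sum_{j\ge n}g_{jj}=\sigma_n+\frac{T_{2n}}{4\al^2-1},
\]
which is (\ref{encl}). The case $n=1$ gives the particular bounds in Theorem 2.

\head{The expansion.} The two sides of (\ref{encl}) differ by $O(\al^{-2n})$. The entries $g_{ij}$ are convergent power series in $1/\al$ with rational coefficients, and at $1/\al=0$ the matrix is ${\rm diag}\,(1,0,\ldots,0)$. Since its eigenvalue $1$ is simple, $\sigma_n$ is such a power series too. Hence $U_\al/c_\al$ has a complete expansion with rational coefficients. With $n=2$ we get
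\[
\frac{U_\al}{c_\al}=1+g_{01}^2+O(\al^{-4})=1+\frac1{16\al^2}-\frac3{32\al^3}+O(\al^{-4}).
\]
Stirling's series gives
\[
\log\frac{U_\al}{\sqrt{8\pi\al}\,(4\al/e)^{2\al}}=\log\frac{1+1/(4\al)}{1+1/(2\al)}+\frac5{48\al}-\frac{113}{23040\,\al^3}+\ldots,
\]
again with rational coefficients. Combining the last two formulas, we obtain (\ref{expn}).

\end{document}
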